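# The Graver basis of the Graver basis: a proof by erasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos and Sturmfels proved that the Graver complexity of an integer matrix is the largest 1-norm in the Graver basis of its Graver basis. We give a two-paragraph proof. It needs neither the row-splitting lemma nor the reduction to tables whose rows are Graver elements. The same argument gives an exact formula for the circuit complexity and replaces an incorrect lemma on circuits in the original paper.

## 1. The theorem

For $a,b\in\mathbb Z^N$, write $a\sqsubseteq b$, and say that $a$ is *below* $b$, if every $a_j$ lies between $0$ and $b_j$ inclusive. The *Graver basis* $\operatorname{Gr}(K)$ of a subgroup $K\subseteq\mathbb Z^N$ is the set of $\sqsubseteq$-minimal elements of $K\setminus\{0\}$.

Fix a matrix $A\in\mathbb Z^{d\times n}$, and put
$$L=\ker_{\mathbb Z}A,\qquad G=\operatorname{Gr}(L).$$
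The set $G$ is finite (see Section 3), and $G=-G$. Consider the lattices
$$T_r=\Big\{(u^1,\dots,u^r)\in L^r:\ \sum_i u^i=0\Big\},\qquad
R=\Big\{x\in\mathbb Z^G:\ \sum_{h\in G}x_h\,h=0\Big\}.$$

The lattice $T_r$ is the integer kernel of the $r$-th Lawrence lifting $A^{(r)}$. Its elements are $r\times n$ *tables*, and the *type* of a table is its number of nonzero rows. The *Graver complexity* $g(A)$ is the supremum of the types of the elements of $\operatorname{Gr}(T_r)$, over all $r$.

The set $\operatorname{Gr}(R)$ is "the Graver basis of the Graver basis". Put
$$\gamma=\max\{\|x\|_1: x\in\operatorname{Gr}(R)\}.$$
Empty maxima and suprema are $0$.

**Theorem 1** (Santos–Sturmfels [SS, Theorem 3]). *For every integer matrix $A$, we have $g(A)=\gamma<\infty$.*

## 2. Earlier proofs and what is new

Theorem 1 was motivated by a result of Aoki and Takemura [AT] on $3\times3\times r$ tables. Call a table *pure* if all its rows lie in $G$. The proof in [SS] has four steps.

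1. Splitting a row of a Graver table without cancellation gives a Graver table of a higher lifting [SS, Lemma 10].
2. Hence it suffices to consider pure tables [SS, Corollary 11].
3. If a pure table is a Graver element, so is the vector that counts its rows.
4. If that vector is a Graver element, so is the table.

Every proof of the exact formula that I know follows this route. Hoşten and Sullivant [HS, Theorem 3.5] use it to allow an arbitrary linking matrix. The treatments in [On, Lemma 4.6] and [KMM, §3.1] also pass through pure tables.

**What is new** is a proof of the exact formula in which steps 1–3 are replaced by one operation. We write the rows as sums of elements of $G$, and an element of $\operatorname{Gr}(R)$ tells us how many terms of each kind to keep. We erase the others. The upper bound thus stays inside the given lattice $T_r$, and it never has to verify that an auxiliary table or vector is minimal. The earlier route makes two such verifications, in steps 1 and 3.

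The gain is a shorter argument from the same elementary tools. The decomposition of the rows and the construction for the lower bound (step 4) come from [SS]. Two arguments for numerical norm bounds are close to the erasing step:

- Eisenbrand, Hunkenschröder and Klein [EHK, Lemma 3] decompose the rows in place and find a zero subsum using the Steinitz lemma.
- Hemmecke, Köppe and Weismantel [HKW, §3] show, for a stacked matrix, that the coefficient vector of a Graver decomposition is itself a Graver element.

Neither argument is used there to derive the exact formula. No outside result is assumed below.

## 3. The proof

Call a sum of vectors *conformal* if in no coordinate do two terms have opposite signs. Nothing cancels in such a sum. So every subsum lies below the total, and a subsum containing a nonzero term is nonzero.

We use three standard facts about a subgroup $K\subseteq\mathbb Z^N$. The first two underlie Graver's work [Gr], and the third is the Gordan–Dickson lemma.

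**(a)** *Every nonzero $a\in K$ has an element of $\operatorname{Gr}(K)$ below it.* Take a nonzero $b\in K$ below $a$ of least 1-norm.

**(b)** *Every $a\in K$ is a conformal sum of elements of $\operatorname{Gr}(K)$.* For $a=0$, take the empty sum. Otherwise subtract the element given by (a) and repeat. The remainder stays below $a$, and its 1-norm decreases.

**(c)** *$\operatorname{Gr}(K)$ is finite.* An infinite sequence of distinct integer vectors has an infinite subsequence in one closed orthant. Passing to a further subsequence for each coordinate makes the absolute value of every coordinate nondecreasing. The terms are then comparable, so they cannot all be minimal.

By (c), both $G$ and $\gamma$ are finite.

**Proof that $g(A)\le\gamma$.** Let $u\in\operatorname{Gr}(T_r)$. By (b), write each row of $u$ as a conformal sum of elements of $G$. Let $z_h$ count the terms equal to $h$ in all rows together. The rows add up to zero, so $z$ is a nonzero element of $R$. By (a), choose $x\in\operatorname{Gr}(R)$ below $z$. For each $h$, leave $x_h$ of the terms equal to $h$ where they stand, and erase the others. The resulting table $v$ lies in $T_r$, because its rows lie in $L$ and add up to $\sum x_h h=0$. It is nonzero and below $u$, because the sums were conformal. Minimality of $u$ gives $v=u$. But $v$ is made of only $\|x\|_1$ terms, so
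$$\operatorname{type}(u)\le\|x\|_1\le\gamma .$$

**Proof that $\gamma\le g(A)$.** Let $x\in\operatorname{Gr}(R)$ and $r=\|x\|_1$. Let $u\in T_r$ have, for each $h\in G$, a block of $|x_h|$ rows equal to $\operatorname{sign}(x_h)\,h$. By (a), choose $v\in\operatorname{Gr}(T_r)$ below $u$. The rows of $u$ lie in $G$, so each row of $v$ is either zero or the corresponding row of $u$. Let $y_h$ be $\operatorname{sign}(x_h)$ times the number of nonzero rows of $v$ in block $h$. Then $y$ is a nonzero element of $R$ below $x$. Minimality of $x$ gives $y=x$, so
$$\|x\|_1=\operatorname{type}(v)\le g(A).\qquad\blacksquare$$

This completes the proof of Theorem 1. The remaining sections give consequences and variants.

## 4. Consequences and variants

### Markov bases

A *Markov basis* of $A^{(r)}$ is an inclusion-minimal set $M\subseteq T_r$ with the following property. Any two nonnegative integer tables $p,q$ with $q-p\in T_r$ can be joined, through nonnegative tables, by steps in $\pm M$.

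**Corollary 2** [SS, Theorem 1]. *Every $A^{(r)}$ has a Markov basis consisting of tables of type at most $\gamma$.*

*Proof.* Write $q-p$ as a conformal sum of elements of $\operatorname{Gr}(T_r)$, and add these to $p$ one at a time. Each intermediate table lies entrywise between $p$ and $q$, so it is nonnegative. Hence the finite set $\operatorname{Gr}(T_r)$ contains a Markov basis. Now apply Theorem 1. ∎

### The structure of Graver tables

The reduction to pure tables now follows from the proof. In the first paragraph, $v=u$ forces that nothing was erased, so $z=x\in\operatorname{Gr}(R)$. By the second paragraph, putting each term in a row of its own gives a Graver table. Thus every Graver table arises by conformally adding rows of a pure Graver table, which is [SS, Corollary 11].

### A linking matrix

Let $B$ be an integer matrix with $n$ columns. Define $T_r$ by the condition $B\sum_i u^i=0$, and $R$ by the condition $B\sum_h x_h h=0$. Both paragraphs remain valid with "add up to zero" read modulo $\ker B$. This proves the more general formula of [HS, Theorem 3.5].

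### Graver bases listed up to sign

By the definition in [SS] and here, $G$ contains both $h$ and $-h$. The computations in [SS] instead use a set $G_+$ containing one vector from each such pair. Define $R_+$ and $\gamma_+$ using $G_+$ in place of $G$.

**Proposition 3.** *If $L\ne0$, then $g(A)=\max(2,\gamma_+)$. In particular, $g(A)=\gamma_+$ whenever $R_+\neq0$.*

*Proof.* The second paragraph of the proof gives $\gamma_+\le g(A)$ without change. For $h\in G$, the table $(h,-h)$ is a Graver element of type 2.

Now consider the first paragraph. If two opposite terms occur, keep just those two, and conclude that $\operatorname{type}(u)\le2$. Otherwise, for each $h\in G_+$, at most one of $h,-h$ occurs. Counting the terms with signs then gives a nonzero $z\in R_+$. Choose $x\in\operatorname{Gr}(R_+)$ below $z$, and keep $|x_h|$ of the terms equal to $\operatorname{sign}(z_h)\,h$. As before, $\operatorname{type}(u)\le\gamma_+$.

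Finally, a nonzero relation among nonzero vectors has 1-norm at least 2. So $R_+\ne0$ implies $\gamma_+\ge2$. ∎

The exceptional case occurs: for $A=(1\ \ 1)$ we have $R_+=0$ and $g(A)=2$.

## 5. The same argument for circuits

In this section, take $L$ and $T_r$ over $\mathbb Q$. A *circuit* of a subspace is a nonzero vector of inclusion-minimal support. Any vector of the subspace supported inside a circuit is a multiple of it, since otherwise cancelling one coordinate would give a smaller nonempty support. The *circuit complexity* $c(A)$ is the supremum of the types of the circuits of $T_r$, over all $r$.

The bound $c(A)\le\dim L+1$ is [SS, Theorem 18]. It is derived there from Lemma 19, which asserts that every nonzero row of a circuit of type at least 3 is a multiple of a circuit of $L$. That assertion is false. Take
$$A=\begin{pmatrix}1&1&1&1&1\\0&1&2&3&4\end{pmatrix},\qquad
u=\begin{pmatrix}1&-2&1&0&0\\0&0&-1&2&-1\\-1&2&0&-2&1\end{pmatrix}\in T_3 .$$
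The circuits of $L$ are its vectors with exactly three nonzero entries. A table in $T_3$ supported inside $u$ therefore has first two rows $\alpha u^1$ and $\beta u^2$. Its third column forces $\alpha=\beta$, so the table is $\alpha u$. Thus $u$ is a circuit of type 3, but its last row has four nonzero entries.

Erasing does not need the rows to be circuits. It recovers the bound and gives an exact formula.

**Theorem 4.** *The circuit complexity $c(A)$ equals the largest length $\kappa$ of a minimally linearly dependent list of circuits of $L$. In particular, $c(A)\le\dim L+1$.*

*Proof.* Let $u$ be a circuit of $T_r$. Each row is a sum of linearly independent circuits of $L$ supported inside that row. To see this, subtract such a circuit, scaled to cancel one nonzero coordinate, and repeat with the remainder. Each term is nonzero in a coordinate where all later terms vanish, which gives independence.

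The terms of all rows together add up to zero, so some of them form a minimally dependent list. Multiply these by the coefficients of their dependence, and erase the others. The resulting table lies in $T_r$ and is supported inside $u$. It is nonzero because the terms within each row are independent. So it has the same support as $u$, and $\operatorname{type}(u)\le\kappa$.

Conversely, let $c_1,\dots,c_k$ be a minimally dependent list of circuits. Write $\sum\lambda_ic_i=0$ with all $\lambda_i\ne0$, and put $u=(\lambda_1c_1,\dots,\lambda_kc_k)$. A table in $T_k$ supported inside $u$ has rows $\mu_ic_i$ with $\sum\mu_ic_i=0$. Minimal dependence makes $\mu$ a multiple of $\lambda$. Hence $u$ is a circuit of type $k$. ∎

## References

Statement numbers refer to the arXiv versions.

[AT] S. Aoki and A. Takemura, *Minimal basis for a connected Markov chain over $3\times3\times K$ contingency tables with fixed two-dimensional marginals*, Aust. N. Z. J. Stat. 45 (2003), 229–249.

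[EHK] F. Eisenbrand, C. Hunkenschröder and K.-M. Klein, *Faster algorithms for integer programs with block structure*, ICALP 2018; arXiv:1802.06289.

[Gr] J. E. Graver, *On the foundations of linear and integer linear programming I*, Math. Programming 9 (1975), 207–226.

[HKW] R. Hemmecke, M. Köppe and R. Weismantel, *A polynomial-time algorithm for optimizing over $N$-fold 4-block decomposable integer programs*, IPCO 2010, Lecture Notes in Comput. Sci. 6080, 219–229; arXiv:0911.4055.

[HS] S. Hoşten and S. Sullivant, *A finiteness theorem for Markov bases of hierarchical models*, J. Combin. Theory Ser. A 114 (2007), 311–321; arXiv:math/0401379.

[KMM] D. Knop, M. Koutecký and M. Mnich, *Combinatorial $n$-fold integer programming and applications*, arXiv:1705.08657.

[On] S. Onn, *Convex discrete optimization*, arXiv:math/0703575.

[SS] F. Santos and B. Sturmfels, *Higher Lawrence configurations*, J. Combin. Theory Ser. A 103 (2003), 151–164; arXiv:math/0209326.
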